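\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\smallskip\noindent\fbox{\scshape Step #1.} \emph{#2}}

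\begin{document}

\title[Paracanonical systems in characteristic $p>0$]{Paracanonical systems in characteristic $p>0$ and the Kodaira dimension of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Ein--Lazarsfeld and Chen--Hacon, the paracanonical locus $V^0(\omega_X)$ determines the Kodaira dimension of a complex variety of maximal Albanese dimension. We show that this is false in every characteristic $p>0$: there are smooth projective varieties of general type and maximal Albanese dimension with $V^0(\omega_X)=\{0\}$, whose geometric genus is the same on all connected \'etale covers. We also prove that both theorems hold when the Albanese morphism is separable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The paracanonical systems $|K_X+P|$, where $P\in\Pic^0(X)$, are the main link between the generic vanishing theorems of \cite{GL87,GL91} and birational geometry. On a complex variety of maximal Albanese dimension they determine the Kodaira dimension. This fact underlies the effective characterization of abelian varieties \cite{CH01a} and the optimal bounds for pluricanonical maps \cite{JLT13}. Those applications now have partial analogues in positive characteristic \cite{Zha14,HPZ19,Bau25}, but to our knowledge it has remained open whether the underlying fact is true there. We show that it is false for every prime $p$, and that inseparability is the only source of the failure.

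\subsection{Paracanonical loci}

Let $X$ be a smooth projective variety with Albanese morphism $a:X\to A$, and set $q(X):=\dim A$. One says that $X$ has \emph{maximal Albanese dimension} if $\dim a(X)=\dim X$. The \emph{paracanonical locus} of $X$ is the closed subset
\[
V^0(\omega_X):=\big\{\ P\in\hat A\ \big|\ H^0(X,\omega_X\otimes a^*P)\neq0\ \big\}
\]
of the dual abelian variety. For a closed subset $S\subseteq\hat A$, we denote by $\langle S\rangle$ the abelian subvariety generated by the translates through the origin of the irreducible components of $S$.

\subsubsection{Characteristic zero background}

Koll\'ar conjectured that $V^0(\omega_X)=\hat A$ for complex varieties of general type and maximal Albanese dimension. Ein and Lazarsfeld found a counterexample \cite{EL97}, but the following substitute holds.

\begin{theorem}\label{thm:char0}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension.
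\begin{enumerate}
\item\label{itm:EL} \textup{(Ein--Lazarsfeld, see \cite[Thm 1.3.2]{CH01b})} If $V^0(\omega_X)$ is finite, then $X$ is birational to an abelian variety.
\item\label{itm:CH} \textup{(Chen--Hacon \cite[Thm 1]{CH01b})} We have
\begin{equation}\label{eq:CH}
\dim\langle V^0(\omega_X)\rangle=\kappa(X)-\dim X+q(X).
\end{equation}
\end{enumerate}
\end{theorem}

Torsion points are dense in $V^0(\omega_X)$ \cite{Sim93}. Hence, by point \eqref{itm:EL}, the geometric genus of the connected \'etale covers of $X$ is unbounded unless $X$ is birational to an abelian variety.

\subsubsection{Positive characteristic background}

The proof of Theorem \ref{thm:char0} uses generic vanishing, which fails in characteristic $p>0$ \cite{HK15,Fil18}. Hacon and Patakfalvi showed that generic vanishing survives up to nilpotence of the Frobenius trace \cite{HP16,HP22}. They deduced \eqref{eq:CH} for smooth subvarieties of general type of abelian varieties, when the inclusion is the Albanese morphism \cite[\S3.2]{HP16}. With Zhang they proved that a variety of maximal Albanese dimension with $\kappa(X)=0$ is birational to an abelian variety \cite{HPZ19}. Baudin \cite[Thm B]{Bau25} assumes instead that $P_2(X)=1$ and that $A$ has no supersingular factor, and shows that $a$ is surjective and purely inseparable.

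The last two proofs begin by showing that a Frobenius stable part of $V^0(\omega_X)$ is finite. That part does not detect purely inseparable covers, which are excluded in \cite{HPZ19,Bau25} by means of higher plurigenera. One might hope that the whole of $V^0(\omega_X)$ does detect them. For instance, an inseparable cyclic cover $z^p=s\in H^0(A,M^p)$ with $M$ ample has dualizing sheaf pulled back from $M^{p-1}$, and every twist of this sheaf by $\hat A$ has sections.

\subsection{Varieties with trivial paracanonical locus}

\emph{In the rest of the article, $k$ is an algebraically closed field of characteristic $p>0$.} Our main result is that both points of Theorem \ref{thm:char0} fail over $k$.

\begin{theorem}\label{thm:main}
Let $n>1$ be an integer with $n\equiv1\pmod p$. Then there is a smooth projective variety $X$ of dimension $n$ over $k$ with the following properties.
\begin{enumerate}
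\item\label{itm:alb} {\scshape Albanese morphism:} $a:X\to A$ is surjective, generically finite and purely inseparable, and $A$ is a power of a supersingular elliptic curve.
\item\label{itm:big} {\scshape Kodaira dimension:} $X$ is of general type.
\item\label{itm:V0} {\scshape paracanonical locus:} $V^0(\omega_X)=\{0\}$.
\item\label{itm:covers} {\scshape \'etale covers:} for every connected finite \'etale cover $X'\to X$ we have
\[
h^0(X',\omega_{X'})=\binom{n+p-2}{p-1},
\]
and the canonical image of $X'$ is the $(p-1)$-st Veronese embedding of $\bP^{n-1}$.
\end{enumerate}
\end{theorem}

For these varieties the left side of \eqref{eq:CH} is $0$ and the right side is $n$. Products give examples in other dimensions.

\begin{corollary}\label{cor:dimensions}
For every $n\geq p+1$ there is a smooth projective $n$-fold $X$ over $k$ of maximal Albanese dimension with $V^0(\omega_X)=\{0\}$ and $\kappa(X)>0$. If $n\geq p(p+1)$, then $X$ can be chosen of general type.
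\end{corollary}

\begin{remark}
The variety of Theorem \ref{thm:main} is birational to the quotient of an abelian variety by a rational vector field $\sum\xi_i\,\partial/\partial\xi_i$, where the $d\xi_i$ form a basis of the invariant $1$-forms. Quotients by vector fields are classical \cite{RS76,Eke87}, and those of abelian surfaces were studied in \cite{KT89}. Blowing up radial zeros to obtain a smooth quotient is also the method of \cite{Hir99}. The leaves of our vector field are orbits of a varying subgroup $\alpha_p$, as in the families of \cite{MB81}.

What makes the example work is the shape of its canonical class. There is a fibration in curves $f:X\to\bP^{n-1}$ such that $K_X$ is the sum of $f^*\sO(p-1)$ and a divisor supported on disjoint sections of $f$. These sections have normal bundle $\sO(-p)$, which is just negative enough to force that divisor into the fixed part of every paracanonical system.
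\end{remark}

\subsection{The role of inseparability}

The next theorem shows that the inseparability in Theorem \ref{thm:main} cannot be avoided. It makes no assumption on the $p$-rank of $A$ or on the tameness of $a$.

\begin{theorem}\label{thm:positive}
Let $X$ be a smooth projective variety over $k$ of maximal Albanese dimension.
\begin{enumerate}
\item\label{itm:finite} If $V^0(\omega_X)$ is finite, then $a:X\to A$ is surjective and purely inseparable.
\item\label{itm:separable} If $X\to a(X)$ is separable, then \eqref{eq:CH} holds.
\end{enumerate}
In particular, both points of Theorem \ref{thm:char0} hold if $X\to a(X)$ is separable.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:positive} rests on a factorization of the Frobenius trace from \cite{HP22}. The use of an inseparable isogeny to trivialize a homogeneous bundle is taken from \cite{HPZ19}. Point \eqref{itm:finite} is close to the second step of the proof of \cite[Thm B]{Bau25}.
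\end{remark}

Our examples have dimension greater than $p$ and supersingular Albanese variety. We do not know if either restriction is necessary.

\begin{question}
Does \eqref{eq:CH} hold for inseparable Albanese morphisms if $\dim X\leq p$, or if $A$ is ordinary?
\end{question}

\subsection{Structure of the article}

\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and states the results that we quote.
\item Section \ref{sec:stable} proves Theorem \ref{thm:positive}. The later sections do not depend on it.
\item Section \ref{sec:radial} constructs the examples and computes their canonical class.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:dimensions}.
\end{itemize}

\section{Preliminaries and notation}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item Varieties are integral. A dominant, generically finite morphism is called separable, or purely inseparable, if the extension of function fields is so.
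\item $F$ is the absolute Frobenius. For a variety $Y$, the relative Frobenius $Y\to Y^{(p)}$ identifies $\sO_{Y^{(p)}}$ with $\sO_Y^p$.
\item Regular functions on a smooth variety are \emph{\'etale coordinates} if their differentials form a basis of the cotangent bundle.
\item For an abelian variety $A$, we identify the closed points of $\hat A$ with line bundles on $A$. Multiplication by $N$ is denoted by $[N]$, and Grothendieck duality by $D_A$.
\item $RS_A:D^b_c(\hat A)\to D^b_c(A)$ is the Fourier--Mukai transform \cite{Muk81}.
\end{itemize}
If $u:A\to C$ is a surjective homomorphism of abelian varieties, then $u$ is flat and $\hat u$ is finite. The Poincar\'e bundles of $A$ and $C$ have the same pullback to $A\times\hat C$, so flat base change and the projection formula give
\begin{equation}\label{eq:exchange}
u^*\circ RS_C\cong RS_A\circ\hat u_*.
\end{equation}

\subsection{Cartier modules}

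A \emph{Cartier module} is a coherent sheaf $\Omega$ together with a homomorphism $\theta:F_*\Omega\to\Omega$. We write $\theta^e:F^e_*\Omega\to\Omega$ for the iterates of $\theta$.

\begin{theorem}[Hacon--Patakfalvi]\label{thm:HP}
Let $(\Omega,\theta)$ be a Cartier module on an abelian variety $A$. There is a coherent sheaf $\Lambda$ on $\hat A$ such that, for $S:=-\Supp\Lambda$:
\begin{enumerate}
\item\label{itm:HP1} $H^0(A,\Omega\otimes P)\neq0$ for every closed point $P\in S$,
\item\label{itm:HP2} $[p](S)\subseteq S$, and
\item\label{itm:HP3} for some $e>0$, the map $\theta^e$ factors in $D^b_c(A)$ through $RS_A(D_{\hat A}\Lambda)$.
\end{enumerate}
\end{theorem}

Here $\Lambda$ is the sheaf $\tilde\Lambda_0$ of \cite[Notation 4.1]{HP22}. The three statements follow from \cite[Cor 3.2.1]{HP16}, \cite[Lem 4.3]{HP22} and \cite[Lem 4.2]{HP22}, respectively. The factorization is written out in the proof of \cite[Thm 1.1]{HP22}.

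\subsection{Quotients by vector fields}

Let $Y$ be a smooth projective variety and let $D\neq0$ be a $k$-derivation of $k(Y)$. The \emph{quotient} $Y/D$ is the normalization of $Y^{(p)}$ in the field $\ker D$. It is projective, and the morphisms $Y\to Y/D\to Y^{(p)}$ are finite universal homeomorphisms. Its structure sheaf is $\sO_Y\cap\ker D$.

\begin{lemma}\label{lem:quotient}
Let $v_1,\dots,v_n$ be \'etale coordinates on an open set $U\subseteq Y$, and assume that $Dv_i=0$ for $i\geq2$. Then the image of $U$ in $Y/D$ is smooth, with \'etale coordinates $v_1^p,v_2,\dots,v_n$.
\end{lemma}

\begin{proof}
The derivation $D$ is a non-zero rational multiple of $\partial/\partial v_1$. The monomials in the $v_i$ with all exponents less than $p$ form a basis of $\sO_U$ over $\sO_U^p$. Hence
\[
\sO_U\cap\ker D=\sO_U^p\otimes_{k[v_1^p,\dots,v_n^p]}k[v_1^p,v_2,\dots,v_n],
\]
which is \'etale over $k[v_1^p,v_2,\dots,v_n]$.
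\end{proof}

\section{Frobenius stable paracanonical loci}\label{sec:stable}

This section is devoted to Theorem \ref{thm:positive}.

\begin{notation}\label{not:stable}
Let $X$ be a smooth projective variety of maximal Albanese dimension, and set $Z:=a(X)$. Let $\Omega:=a_*\omega_X$, with $\theta$ induced by the trace of Frobenius, and take $\Lambda$, $S$ and $e$ from Theorem \ref{thm:HP}. In particular, $S\subseteq V^0(\omega_X)$. If $\sH$ is the $0$-th cohomology sheaf of $RS_A(D_{\hat A}\Lambda)$, then $\theta^e$ factors as
\begin{equation}\label{eq:factor}
F^e_*\Omega\longrightarrow\sH\longrightarrow\Omega.
\end{equation}
The trace of Frobenius is surjective on $X$ and $a$ is generically finite, so $\theta^e$ is surjective at the generic point of $Z$. Hence $\sH\neq0$ and $S\neq\emptyset$. We also set:
\begin{itemize}
\item $\hat C:=\langle S\rangle$, with inclusion $\iota:\hat C\to\hat A$,
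\item $r:A\to C$ the dual of $\iota$, which is a smooth surjection,
\item $B:=\ker r$, which is the abelian variety dual to $\hat A/\hat C$, and
\item $W:=r(Z)$ and $K:=k(W)$, with separable and algebraic closures $K^s\subseteq\overline K$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:isogeny}
In the situation of Notation \ref{not:stable}, the image of $S$ in $\hat A/\hat C$ is a finite set of torsion points. Moreover, $[N]^*\sH\cong r^*\sG$ for some integer $N>0$ and some coherent sheaf $\sG$ on $C$.
\end{lemma}

\begin{proof}
The image of $S$ is finite by the definition of $\hat C$, and it is stable under $[p]$. So it is killed by some integer $N_0>0$. The composition of $\hat A\to\hat A/\hat C$ with $[N_0]$ then maps the scheme theoretic support of $\Lambda$ into an infinitesimal neighborhood of the origin. Such a neighborhood lies in the kernel of an iterated relative Frobenius, and so it is killed by some $p^j$.

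Set $N:=p^jN_0$. Then $[N]_*\Lambda\cong\iota_*\Lambda'$ for a coherent sheaf $\Lambda'$ on $\hat C$. Duality commutes with finite pushforward, so \eqref{eq:exchange} yields
\[
[N]^*RS_A(D_{\hat A}\Lambda)\cong RS_A\big([N]_*D_{\hat A}\Lambda\big)\cong RS_A\big(\iota_*D_{\hat C}\Lambda'\big)\cong r^*RS_C(D_{\hat C}\Lambda').
\]
As $[N]$ and $r$ are flat, we conclude by taking $0$-th cohomology sheaves.
\end{proof}

We fix such an $N$ for the rest of the section.

\begin{lemma}\label{lem:invariant}
In the situation of Notation \ref{not:stable}, we have $Z=r^{-1}(W)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the generic point of $Z$. The stalk $(F^e_*\Omega)_\zeta$ has finite length, and its image in $\sH_\zeta$ is non-zero. So $\zeta$ is an associated point of $\sH$.

The associated points of a flat pullback of a sheaf are the associated points of the fibers over the associated points of that sheaf. Hence any $\zeta'\in[N]^{-1}(\zeta)$ is an associated point of $[N]^*\sH\cong r^*\sG$, and therefore it is the generic point of a fiber of $r$. So the closure of $\zeta'$ is invariant under $B$. The same then holds for its image $Z$ under $[N]$.
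\end{proof}

By Lemma \ref{lem:invariant}, the generic fiber $Z_K$ of $Z\to W$ is a torsor under $B_K$. In particular it is smooth, and it has a $K^s$-point $z$. We also fix a smooth dense open set $W^\circ\subseteq W$ with trivial canonical bundle. Then $Z^\circ:=r^{-1}(W^\circ)$ is smooth with trivial canonical bundle as well.

\begin{proposition}\label{prop:dominated}
In the situation of Notation \ref{not:stable}, consider the morphism
\[
\nu:B_{\overline K}\to Z^\circ,\qquad x\mapsto z+Nx.
\]
Then the embedding $\nu^*:k(Z)\to\overline K(B)$ extends to an embedding $k(X)\to\overline K(B)$.
\end{proposition}

\begin{proof}
\step{1}{The sheaf $\nu^*\sH$ is free.}
Choose $z'\in A(\overline K)$ with $Nz'=z$. Then $\nu$ is the composition of $x\mapsto z'+x$ with $[N]$. The morphism $x\mapsto r(z'+x)$ factors through $\Spec\overline K$, so the claim follows from Lemma \ref{lem:isogeny}.

\step{2}{Dualizing \eqref{eq:factor}.}
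Let $\sA:=(a_*\sO_X)|_{Z^\circ}$, which is the integral closure of $\sO_{Z^\circ}$ in $k(X)$. Both $\sA$ and $F^e_*\sA$ are reflexive. The outer terms of \eqref{eq:factor} are $\sO_Z$-modules, so over $Z^\circ$ the map $\theta^e$ factors through $\sH|_{Z^\circ}$.

Outside a closed subset of $Z^\circ$ of codimension at least two, $a$ is finite. There, duality for finite morphisms and the triviality of $\omega_{Z^\circ}$ identify $\theta^e$ with the dual of the Frobenius homomorphism $\sA\to F^e_*\sA$. By reflexivity, this homomorphism of $\sO_{Z^\circ}$-algebras factors on all of $Z^\circ$, as a map of modules, as
\begin{equation}\label{eq:dual}
\sA\longrightarrow\sE\longrightarrow F^e_*\sA,\qquad\text{where }\sE:=(\sH|_{Z^\circ})^\vee.
\end{equation}

\step{3}{Constructing the embedding.}
The morphism $\nu$ is flat, so $\nu^*\sE$ is free by Step 1. Set $\sA':=\nu^*F^e_*\sA$. This is a coherent sheaf of algebras, so $\Gamma:=H^0(B_{\overline K},\sA')$ is a finite $\overline K$-algebra. By \eqref{eq:dual}, the image of $\nu^*\sA\to\sA'$ lies in the subsheaf generated by $\Gamma$.

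Put $L:=\overline K(B)$, and let $\Gamma'$ be the image of $\Gamma\otimes_{\overline K}L$ in the generic stalk of $\sA'$. We obtain a homomorphism of $L$-algebras
\[
k(X)\otimes_{k(Z)}L\longrightarrow\Gamma'.
\]
The ring $\Gamma'$ is non-zero because $\nu$ is dominant. All of its residue fields are equal to $L$, because those of $\Gamma$ are equal to $\overline K$. Composing with the map to one of them gives the required embedding.
\end{proof}

\begin{lemma}\label{lem:lower}
In the situation of Notation \ref{not:stable}, we have $\kappa(X)\geq\dim W$.
\end{lemma}

\begin{proof}
\step{1}{There is an $m>0$ such that $|mK_X+a^*P|\neq\emptyset$ for all $P\in\hat C$.}
Let $S_1\subseteq\hat A$ be the sum of the irreducible components of $S$, and let $S_l$ be the sum of $l$ copies of $S_1$. Each $S_l$ is irreducible and lies in a torsion translate of $\hat C$, by Lemma \ref{lem:isogeny}. For $l\gg0$ the dimension of $S_l$ is constant, so $S_{l+1}=S_l+s$ for every $s\in S_1$. Then $S_l$ is invariant under the differences of points of $S_1$, and these generate $\hat C$. So $S_l$ is a torsion translate of $\hat C$, and $S_l=\hat C$ for sufficiently divisible $l$. As $S\subseteq V^0(\omega_X)$, the claim follows by multiplying sections.

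\step{2}{The fibers of the map $\varphi$ defined by $|2mK_X|$.}
Apply cohomology and base change over the open subset of $\hat C$ where $h^0(mK_X+a^*P)$ is minimal. We obtain a dense open set $U\subseteq X$ such that each $x\in U$ lies outside the base locus of $|mK_X+a^*P|$ for general $P\in\hat C$. In particular, $\varphi$ is defined on $U$.

Take an integral curve in $U$ contracted by $\varphi$, and let $\Delta$ be the normalization of its closure in $X$. All members of $|2mK_X|$ that do not contain the curve pull back to one and the same divisor on $\Delta$. For general $P\in\hat C$, one such member is a sum $D_++D_-$ with $D_\pm\in|mK_X\pm a^*P|$. So there are only finitely many possibilities for $D_+|_\Delta$, and hence for $a^*P|_\Delta$. It follows that $\hat C\to\Pic^0(\Delta)$ is zero, which means that $r\circ a$ contracts $\Delta$.

Thus $r\circ a$ contracts every irreducible component of every fiber of $\varphi|_U$. Therefore $\dim\varphi(U)\geq\dim W$.
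\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We use Notation \ref{not:stable}. Factor $[N]:B\to B$ as a purely inseparable isogeny $B\to B_1$ followed by an \'etale isogeny $B_1\to B$. The latter is Galois, with group acting by translations. So its intermediate covers are \'etale isogenies too.

For point \eqref{itm:finite}, assume that $V^0(\omega_X)$ is finite. Then $\hat C=0$, $B=A$ and $K=k$. By Lemma \ref{lem:invariant}, $a$ is surjective, and we may take $z=0$. By Proposition \ref{prop:dominated}, the separable closure of $k(A)$ in $k(X)$ embeds in $k(B_1)$. So it equals $k(B_2)$ for an \'etale isogeny $B_2\to A$. As $X$ is normal, $a$ factors through $B_2$. The universal property of $a$ then forces $B_2=A$.

For point \eqref{itm:separable}, assume that $k(X)$ is separable over $k(Z)$. The morphism $\nu$ is defined over $K^s$, and $\overline K(B)$ is purely inseparable over $K^s(B_1)$. Hence the embedding of Proposition \ref{prop:dominated} takes $k(X)$ into $K^s(B_1)$. So the compositum $k(X)\cdot K^s$ equals $K^s(B_2)$ for an \'etale isogeny $B_2\to B$ over $k$.

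This compositum is the function field of a connected component $X'$ of the normal scheme $X\times_W\Spec K^s$. We obtain a proper birational morphism $X'\to(B_2)_{K^s}$ over $Z_{K^s}$. It is an isomorphism over an open set $V\subseteq(B_2)_{K^s}$ whose complement has codimension at least two. The morphism $X\to Z$ is \'etale along the image of $V$, as this can be checked after the flat base change $\Spec K^s\to W$. Since $\omega_{Z^\circ}$ is trivial, so is the pullback of $\omega_X$ to $V$. As $V\to X$ is dominant, for all $m>0$ and $P\in\hat A$ we get an injection
\begin{equation}\label{eq:restrict}
H^0(X,\omega_X^m\otimes a^*P)\hookrightarrow H^0(V,P|_V)\cong H^0(B_2,P|_{B_2})\otimes_kK^s.
\end{equation}

Taking $P=\sO_A$ in \eqref{eq:restrict}, we see that the ratio of any two non-zero $m$-canonical forms is algebraic over $K$. So $\kappa(X)\leq\dim W$, and equality holds by Lemma \ref{lem:lower}.

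Taking $m=1$, we see that $V^0(\omega_X)$ lies in the kernel of $\hat A\to\hat B_2$, which is a finite union of translates of $\hat C$. As $S\subseteq V^0(\omega_X)$, this gives $\langle V^0(\omega_X)\rangle=\hat C$. Finally, by Lemma \ref{lem:invariant},
\[
\dim\hat C=q(X)-\dim B=q(X)-\dim X+\dim W=q(X)-\dim X+\kappa(X).\qedhere
\]
\end{proof}

\section{Quotients by radial vector fields}\label{sec:radial}

Here we construct the varieties of Theorem \ref{thm:main}. The congruence on $n$ is not needed until Section \ref{sec:proof}.

\begin{notation}\label{not:abelian}
Fix an integer $n\geq2$ and a supersingular elliptic curve $E$ over $k$. We set:
\begin{itemize}
\item $A':=E^n$ and $A:=A'^{(p)}$, with relative Frobenius $\phi:A'\to A$,
\item $\omega_1,\dots,\omega_n$ the pullbacks to $A'$ of a non-zero invariant $1$-form on $E$,
\item $\partial_1,\dots,\partial_n$ the dual basis of invariant vector fields,
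\item $M$ a very ample line bundle on $A$, and $L:=\phi^*M$, and
\item $0\neq t\in H^0(A,M)$, which we also regard as a section of $L$.
\end{itemize}
As $E$ is supersingular, the Cartier operator kills its invariant forms. So each $\omega_i$ is exact locally in the Zariski topology.
\end{notation}

\begin{lemma}\label{lem:sections}
In the situation of Notation \ref{not:abelian}, there are $y_1,\dots,y_n\in H^0(A',L)$ such that:
\begin{enumerate}
\item\label{itm:local} locally $y_i=tx_i-h_i$, where $x_i$ is a regular function on $A'$ with $dx_i=\omega_i$, and $h_i$ is a local section of $M$ on $A$, and
\item\label{itm:nozero} the sections $t,y_1,\dots,y_n$ have no common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, and choose local primitives $x_\alpha$ of $\omega_i$ on an open cover. Their differences lie in $\ker d=\sO_A$, so $t(x_\alpha-x_\beta)$ is a cocycle with values in $M$. As $H^1(A,M)=0$, it has the form $h_\alpha-h_\beta$. The sections $tx_\alpha-h_\alpha$ glue to a section $y_i$ satisfying \eqref{itm:local}.

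We are free to add to $y_i$ any element of $H^0(A,M)$. As $M$ is globally generated, we can thereby arrange that $y_i$ is non-zero at finitely many prescribed points. So, inductively, we may assume that $y_i$ does not vanish identically on any component of $\{t=y_1=\dots=y_{i-1}=0\}$. Each step lowers the dimension, which gives \eqref{itm:nozero}.
\end{proof}

\begin{notation}\label{not:quotient}
Fix sections as in Lemma \ref{lem:sections}, and set $\xi_i:=y_i/t\in k(A')$. Then $d\xi_i=\omega_i$, so
\[
\xi=(\xi_1,\dots,\xi_n):\{t\neq0\}\to\bA^n
\]
is \'etale. By point \eqref{itm:nozero} of the lemma, the scheme $\Sigma:=\{y_1=\dots=y_n=0\}$ equals $\xi^{-1}(0)$. Hence it is finite and reduced. It is non-empty because $L$ is ample. We set:
\begin{itemize}
\item $Y\to A'$ the blow-up of $\Sigma$, with exceptional divisors $G_s$ for $s\in\Sigma$. In homogeneous coordinates $u_i$, it is the subscheme $\{y_iu_j=y_ju_i\}$ of $A'\times\bP^{n-1}$.
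\item $g:Y\to\bP^{n-1}$ the second projection. It maps each $G_s$ isomorphically onto $\bP^{n-1}$.
\item $D:=\sum_i\xi_i\partial_i$, and $X:=Y/D$.
\item $a:X\to A$ the composition $X\to Y^{(p)}\to A$.
\item $f:X\to\bP^{n-1}$ the morphism induced by $g$. It exists because $D\xi_i=\xi_i$, so that $D(\xi_i/\xi_j)=0$.
\item $R_s\subseteq X$ the reduced image of $G_s$, and $R:=\sum_sR_s$.
\item $T:=a^*\dv(t)$, and $H:=f^*\{u_1=0\}$.
\end{itemize}
The divisors $R_s$ are disjoint from each other and from $T$.
\end{notation}

\begin{proposition}\label{prop:canonical}
In the situation of Notation \ref{not:quotient}, the variety $X$ is smooth, and
\begin{equation}\label{eq:classes}
K_X\sim(n-1)T+(p-n)H,\qquad pT\sim R+pH.
\end{equation}
Moreover, $f$ maps each $R_s$ isomorphically onto $\bP^{n-1}$, and $\sO_X(R)|_{R_s}\cong\sO(-p)$.
\end{proposition}

\begin{proof}
Let $X_j:=f^{-1}\{u_j\neq0\}$. The functions $\xi_j^p$ and $\xi_i/\xi_j$ lie in $k(X)$, so we may consider the rational $n$-forms
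\[
\eta_j:=d(\xi_j^p)\wedge\bigwedge_{i\neq j}d(\xi_i/\xi_j)
\]
on $X$. We claim that $X_j$ is smooth, and that
\begin{equation}\label{eq:chart}
\dv(\eta_j)=(n-1)T\quad\text{and}\quad\dv(\xi_j^p)=R-pT\qquad\text{on }X_j.
\end{equation}
By symmetry we may take $j=1$. Write $c_i:=\xi_i/\xi_1$ for $i\geq2$. These functions are regular on $X_1$.

\step{1}{The claim away from $T$.}
Over $\{t\neq0\}$, the variety $Y$ is the pullback by $\xi$ of the blow-up of $\bA^n$ at the origin. So $\xi_1,c_2,\dots,c_n$ are \'etale coordinates on the preimage of $X_1\setminus T$, and $\xi_1$ cuts out the exceptional divisor there. As $Dc_i=0$, Lemma \ref{lem:quotient} shows that $X_1\setminus T$ is smooth, with \'etale coordinates $\xi_1^p,c_2,\dots,c_n$. Hence on this open set $\eta_1$ generates $\omega_X$, and $\xi_1^p$ is a reduced equation of $R$.

\step{2}{The claim along $T$.}
We work near a closed point of $X_1\cap T$. At the corresponding point, $Y\to A'$ is a local isomorphism. Trivialize $M$, and write $y_i=tx_i-h_i$ as in Lemma \ref{lem:sections}, so that $t,h_i\in\sO_A$. At our point $t$ vanishes and $y_1$ does not. So $y_1$ and $h_1$ are units.

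For $i\geq2$, put $w_i:=x_i-c_ix_1$. On $Y$ we have $dc_i=(dx_i-c_i\,dx_1)/\xi_1$, and therefore
\[
Dw_i=\xi_i-c_i\xi_1=0,\qquad dw_i=\Big(1-\frac{x_1}{\xi_1}\Big)(dx_i-c_i\,dx_1)=-\frac{h_1}{y_1}\,(dx_i-c_i\,dx_1).
\]
Thus $x_1,w_2,\dots,w_n$ are \'etale coordinates on $Y$. Put $z_i:=x_i^p$ for $1\leq i\leq n$. By Lemma \ref{lem:quotient}, $X$ is smooth near our point, with \'etale coordinates $z_1,w_2,\dots,w_n$.

For the rest of this step, differentials are taken on $X$. The functions $z_1,\dots,z_n$ are \'etale coordinates on $A$. For $i\geq 2$ we have $z_i=w_i^p+c_i^pz_1$ with $w_i,c_i\in\sO_X$, so $dz_i=c_i^p\,dz_1$. Hence the differential of every element of $\sO_A$ is a multiple of $dz_1$. The relation $y_i=c_iy_1$ can be rewritten as $tw_i=h_i-c_ih_1$. Differentiating it, we find
\[
dc_i\equiv-\frac{t}{h_1}\,dw_i\pmod{dz_1}.
\]
Furthermore, $\xi_1^p=z_1-(h_1/t)^p$ with $h_1/t\in k(X)$, so $d(\xi_1^p)=dz_1$. It follows that
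\[
\eta_1=\Big(-\frac{t}{h_1}\Big)^{n-1}dz_1\wedge dw_2\wedge\dots\wedge dw_n.
\]
Finally, $\xi_1^p=y_1^p/t^p$, where $y_1^p$ is a unit on $X$. This proves \eqref{eq:chart}.

\step{3}{Gluing the charts.}
Let $b:=\xi_1/\xi_j$, which is an equation of $H$ on $X_j$. Then $\xi_1^p=b^p\xi_j^p$, and so $d(\xi_1^p)=b^p\,d(\xi_j^p)$. Together with the usual change of coordinates for top forms on $\bP^{n-1}$, this gives $\eta_1=\pm b^{p-n}\eta_j$. By \eqref{eq:chart}, on all of $X$ we have
\[
\dv(\eta_1)=(n-1)T+(p-n)H,\qquad\dv(\xi_1^p)=R-pT+pH,
\]
which proves \eqref{eq:classes}.

The composition $G_s\to R_s\to\bP^{n-1}$ is an isomorphism. So the first map is a surjective closed immersion into a reduced scheme, and both maps are isomorphisms. As $T$ is disjoint from $R_s$, the second relation of \eqref{eq:classes} gives $\sO_X(R)|_{R_s}\cong\sO(-p)$.
\end{proof}

\begin{lemma}\label{lem:albanese}
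In the situation of Notation \ref{not:quotient}, $a$ is the Albanese morphism of $X$. It is surjective, generically finite and purely inseparable.
\end{lemma}

\begin{proof}
The second statement holds because $k(A)\subseteq k(X)\subseteq k(A')$. For a suitable choice of origin, the composition $Y\to X\to\Alb(X)$ is induced by a surjective homomorphism $\psi:A'\to\Alb(X)$. We have $\phi=\beta\circ\psi$, where $\beta:\Alb(X)\to A$ is induced by $a$.

As $D$ kills $k(X)$, the differential of $\psi$ kills $\sum_i\xi_i(x)\partial_i$ for general $x\in A'$. These vectors span the Lie algebra of $A'$, because the $\xi_i$ are linearly independent over $k$. So $d\psi=0$, and $\psi$ factors through $\phi$. Comparing degrees, we see that $\beta$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:fibers}
In the situation of Notation \ref{not:quotient}, for every integer $m\geq0$ and every $P\in\hat A$ we have
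\[
H^0\big(X,\sO_X(mH)\otimes a^*P\big)=
\begin{cases}
f^*H^0(\bP^{n-1},\sO(m))&\text{if }P=\sO_A,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
A closed fiber $\Phi$ of $g$ is the zero scheme in $A'$ of $n-1$ linearly independent combinations of the $y_i$. One further section of the ample bundle $L$ cuts out the finite set $\Sigma$ on it. So $\Phi$ has dimension one, and $\sO_\Phi$ has a Koszul resolution. Its $j$-th term is a direct sum of copies of $L^{-j}$, for $0\leq j\leq n-1$.

For $Q\in\Pic^0(A')$ we have $H^i(A',L^{-j}\otimes Q)=0$ whenever $j\geq1$ and $i<n$ \cite[\S16]{Mum70}. Hence
\begin{equation}\label{eq:koszul}
H^0(\Phi,Q|_\Phi)\cong H^0(A',Q).
\end{equation}

The morphism $g$ is flat, since it has equidimensional fibers and both varieties are smooth. So \eqref{eq:koszul} for $Q=\sO_{A'}$ gives $g_*\sO_Y=\sO_{\bP^{n-1}}$. As $\sO_{\bP^{n-1}}\subseteq f_*\sO_X\subseteq g_*\sO_Y$, the case $P=\sO_A$ follows from the projection formula.

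Now let $P\neq\sO_A$. The kernel of $\phi^*:\Pic^0(A)\to\Pic^0(A')$ is killed by $p$, and the supersingular abelian variety $\hat A$ has no closed point of order $p$. So $Q:=\phi^*P$ is non-trivial, and $H^0(A',Q)=0$. By \eqref{eq:koszul}, the pullback to $Y$ of any section of $\sO_X(mH)\otimes a^*P$ vanishes on every closed fiber of $g$. Hence the section is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $n=lp+1$ with $l\geq1$, and let $X$ be as in Notation \ref{not:quotient}. It is smooth and projective by Proposition \ref{prop:canonical}, and point \eqref{itm:alb} is Lemma \ref{lem:albanese}.

Eliminating $H$ from \eqref{eq:classes}, we obtain
\[
K_X\sim_\bQ(p-1)T+\frac{n-p}{p}\,R.
\]
The divisor $T$ is big, being the pullback of an ample divisor by a generically finite morphism. As $n>p$, point \eqref{itm:big} follows.

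Next we eliminate $T$ instead. Because $p$ divides $n-1$, this can be done integrally:
\begin{equation}\label{eq:K}
K_X\sim l(R+pH)+(p-n)H=lR+(p-1)H.
\end{equation}
Fix $P\in\hat A$. Its pullback to $R_s$ is trivial, since $a(R_s)$ is a point. So, by Proposition \ref{prop:canonical},
\[
\Big(\sO_X\big(jR+(p-1)H\big)\otimes a^*P\Big)\Big|_{R_s}\cong\sO_{\bP^{n-1}}(p-1-jp).
\]
For $j\geq1$ this line bundle has no sections. Hence every section of $\sO_X(jR+(p-1)H)\otimes a^*P$ vanishes along $R$. Applying this for $j=l,l-1,\dots,1$, we get
\begin{equation}\label{eq:moving}
H^0(X,\omega_X\otimes a^*P)\cong H^0\big(X,\sO_X((p-1)H)\otimes a^*P\big).
\end{equation}
By Lemma \ref{lem:fibers}, the right side is zero for $P\neq\sO_A$, and it is $H^0(\bP^{n-1},\sO(p-1))$ for $P=\sO_A$. This proves point \eqref{itm:V0}. It also shows that the canonical map of $X$ is the composition of $f$ with the $(p-1)$-st Veronese embedding. So point \eqref{itm:covers} holds for $X'=X$.

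Finally, let $X'\to X$ be any connected finite \'etale cover. The morphism $X\to Y^{(p)}$ is a universal homeomorphism, and $Y^{(p)}\to A$ is the blow-up of finitely many points. So $a$ induces an isomorphism of \'etale fundamental groups. Hence $X'=X\times_AA_1$ for an \'etale isogeny $\mu:A_1\to A$ \cite[\S18]{Mum70}. As $A_1$ is supersingular, the degree of $\mu$ is prime to $p$. Therefore $\mu_*\sO_{A_1}=\bigoplus_{P\in\ker\hat\mu}P$, and point \eqref{itm:V0} gives
\[
H^0(X',\omega_{X'})=\bigoplus_{P\in\ker\hat\mu}H^0(X,\omega_X\otimes a^*P)=H^0(X,\omega_X).
\]
This proves point \eqref{itm:covers} in general.
\end{proof}

\begin{remark}
The congruence on $n$ is essential for this construction. If $n-1=lp+j$ with $1\leq j\leq p-1$, then \eqref{eq:classes} gives $K_X\sim jT+lR+(p-1-j)H$. So $K_X-T$ is effective, and $V^0(\omega_X)=\hat A$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:dimensions}]
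The Albanese morphism of a product is the product of the Albanese morphisms. By the K\"unneth formula, the paracanonical locus of a product is the product of the paracanonical loci, and Kodaira dimensions add.

For $n\geq p+1$, take the product of the $(p+1)$-fold of Theorem \ref{thm:main} with an abelian variety of dimension $n-p-1$. It has $V^0(\omega_X)=\{0\}$ and $\kappa(X)=p+1$.

For $n\geq p(p+1)$, choose $1\leq j\leq p$ with $j\equiv n\pmod p$. Then $n\geq j(p+1)$, so $n$ is a sum of $j$ integers, each greater than $1$ and congruent to $1$ modulo $p$. The product of the corresponding varieties of Theorem \ref{thm:main} is of general type and has $V^0(\omega_X)=\{0\}$.
\end{proof}

\end{document}
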